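\documentstyle[aps,prb,preprint]{revtex}

\begin{document} \draft
\title{Threshold Theorem for Hole Photoproduction in a Two-Dimensional Antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the removal of an electron from a square-lattice N\'eel insulator. A Ward identity fixes the amplitude for producing a hole together with a soft spin wave, with all vertex corrections included and at any $t/J$ or $U/t$. It follows that, wherever the hole is a stable quasiparticle, the incoherent spectrum starts at the pole with a step. The step is expressed exactly through static quantities, and at ${\bf k}=(\pi,0)$ it equals the residue divided by $8\pi\rho_s$, where $\rho_s$ is the spin stiffness. Near the pole we obtain the exact relation between the Green's functions with given spin and given pseudospin, and we identify a term which the approximate Dyson equation misses. The same step determines the leading finite-size corrections to the energy and residue of the hole.
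\end{abstract}

\narrowtext
\section{Introduction}

Angle resolved photoemission (ARPES) from Sr$_2$CuO$_2$Cl$_2$\cite{Wells} probes a single hole in an antiferromagnet. Sushkov, Sawatzky, Eder, and Eskes\cite{SSEE} derived a Dyson equation which expresses the measured Green's function $G_c$ through the fixed-pseudospin function $G_d$ of the self-consistent Born approximation (SCBA)\cite{Kane}. It explains the momentum dependence of the intensity; see also Ref.\cite{Lema}. The equation rests on linear spin-wave theory and neglects vertex corrections, although $t/J\approx3$. Later work is either numerical\cite{Brunner,Mish} or uses approximations of a similar kind\cite{Callsen,Syr}. Exact results were found by Sorella\cite{Sorella} at $J=2t$, and by Chandrasekharan {\it et al}\cite{Rotor} for the rotor levels of a finite cluster.

Even the spectrum just above the pole has been described in conflicting ways. Emission of spin waves by the propagating hole gives a flat background with an approximate coefficient\cite{Kane,Morr}. Rotating-frame theories\cite{Dupuis,Vasiliou} keep a different mechanism, the local rotation of the electron spin, and neglect this emission. It has also been argued that the continuum vanishes at the pole because Goldstone modes decouple\cite{STV}.

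In the present work we show that the two mechanisms are of the same order and interfere, and we find their sum exactly. The result is Eqs.~(\ref{A}) and (\ref{s}) for the spectrum, Eq.~(\ref{Dyex}) for the relation between $G_c$ and $G_d$, and Eq.~(\ref{FS}) for finite clusters. The method is that of soft-pion theorems\cite{Weinberg}. The closest analogs are the emission of a soft pion by a heavy-meson current\cite{Wise} and the finite-volume correlator of such currents\cite{Bern}. The low-energy coupling of a hole to spin waves is taken from Refs.\cite{SS,Wiese}. To our knowledge the threshold formula and its consequences have not been derived before.

To be specific we take the Hamiltonian
\begin{equation}
\label{H}
H=-\sum_{ij\sigma}t_{ij}c^{\dag}_{i\sigma}c_{j\sigma}
+J\sum_{\langle ij\rangle}{\bf S}_i{\bf S}_j ,
\end{equation}
where double occupancy is excluded and $t_{ij}=t,t',t''$ for first, second and third neighbors. Only its symmetries will be used, so the derivation covers the Hubbard model as well. The temperature is zero and the lattice has $N$ sites with unit spacing. For the model (\ref{H}) the stiffness, spin-wave velocity and sublattice magnetization are\cite{Jiang}
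\begin{equation}
\label{par}
\rho_s=0.181J,\ \ \ c=1.659J,\ \ \ m=0.307 .
\end{equation}
The transverse susceptibility is $\chi=\rho_s/c^2$.

We make two assumptions.

(a) The undoped ground state $|0\rangle$ has N\'eel order, and its only gapless excitations are two spin waves with $\omega_{\bf q}\approx cq$.

(b) Near the momentum considered, the lowest one-hole state is a quasiparticle doublet with nonzero residue, smooth dispersion $\epsilon_{\bf k}$, and velocity ${\bf V}=\nabla\epsilon_{\bf k}$ smaller than $c$. The only states close to it in energy consist of this hole and long spin waves.

The kinematic part of (b) is automatic near the band minimum. A finite residue is supported by simulations\cite{Brunner,Mish}, although it has been disputed\cite{Weng}. Our results have the status of other low-energy theorems: they are exact in the couplings, given (a), (b) and the standard expansion in soft momenta. We do not prove that the quasiparticle exists.

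\section{Hole states with fixed pseudospin. Magnetic moment and spin current}

We use the normalization of Ref.\cite{SSEE}, $c_{{\bf k}\sigma}=\sqrt{2/N}\sum_ic_{i\sigma}e^{i{\bf kr}_i}$, and introduce hole creation operators $C^{\dag}_{{\bf k}\uparrow}=c_{{\bf k}\downarrow}$, $C^{\dag}_{{\bf k}\downarrow}=-c_{{\bf k}\uparrow}$. They form a spin doublet. With $S^{\alpha}({\bf q})=\sum_iS_i^{\alpha}e^{-i{\bf qr}_i}$ and Pauli matrices $\hat\sigma^{\alpha}$,
\begin{equation}
\label{comm}
[S^{\alpha}({\bf q}),C^{\dag}_{{\bf k}\sigma}]
={1\over2}\sum_{\sigma'}C^{\dag}_{{\bf k-q},\sigma'}\hat\sigma^{\alpha}_{\sigma'\sigma}.
\end{equation}
Counting energy from the ground state, we define
\begin{equation}
G_c(\epsilon,{\bf k})=\langle0|C_{{\bf k}\sigma}(\epsilon-H+i0)^{-1}C^{\dag}_{{\bf k}\sigma}|0\rangle .
\end{equation}

Let the N\'eel vector point along $z$, with the origin on the $\uparrow$ sublattice. The quasiparticle states $|{\bf k}\sigma\rangle$ have $S_z=\sigma/2$, $\sigma=\pm1$. We let ${\bf k}$ run over the full Brillouin zone and fix the phases by
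\begin{equation}
\label{Z}
\langle{\bf k}\sigma|C^{\dag}_{{\bf k}\sigma}|0\rangle=\sqrt{Z_{\bf k}} .
\end{equation}
The N\'eel state is invariant under the operation $D$, a translation by one site followed by a spin rotation by $\pi$ about $y$. By (\ref{Z}), $D$ acts on the doublet as $e^{-ik_x}(-i\hat\sigma^y)$. Hence $\epsilon_{\bf k}$ and $Z_{\bf k}$ do not depend on $\sigma$.

The momenta ${\bf k}$ and ${\bf k+Q}$, ${\bf Q}=(\pi,\pi)$, label the same doublet, but the factor $e^{-ik_x}$ has opposite signs for them. Therefore
\begin{equation}
\label{kQ}
|{\bf k+Q},\sigma\rangle=-\zeta\sigma|{\bf k}\sigma\rangle ,\ \ \ \zeta=\pm1 .
\end{equation}
The phase $\zeta$ is real because complex conjugation combined with inversion leaves $H$, $|0\rangle$ and all $C^{\dag}_{{\bf k}\sigma}$ invariant. In general $Z_{\bf k+Q}\ne Z_{\bf k}$.

Spin conservation reads $\partial_tS^{\alpha}({\bf q})+i{\bf q\,J}^{\alpha}({\bf q})=0$, where ${\bf J}^{\alpha}$ is the spin current. From now on $\alpha=x,y$. A long spin wave is a local rotation by a small angle $\theta^{\alpha}({\bf r},t)$, with spin density $\chi\dot\theta^{\alpha}$ and current $-\rho_s\nabla\theta^{\alpha}$. For one quantum this gives
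\begin{equation}
\label{vac}
\langle0|(S^{\alpha},{\bf J}^{\alpha})|{\bf q}\alpha\rangle
=-iNf_{\bf q}\,(\chi\omega_{\bf q},\rho_s{\bf q}),
\ \ \ f_{\bf q}=(2\chi N\omega_{\bf q})^{-1/2}.
\end{equation}

Between two hole states the same operators have a spin-wave pole and a part which is irreducible with respect to one spin wave. At ${\bf q}\to0$ the irreducible part is
\begin{equation}
\label{mu}
\langle{\bf k}\sigma'|(S^{\alpha},{\bf J}^{\alpha})|{\bf k}\sigma\rangle_{irr}
={1\over2}(\mu_{\bf k},{\bf\Lambda}_{\bf k})\,\hat\sigma^{\alpha}_{\sigma'\sigma}.
\end{equation}
Indeed, conservation of $S_z$ allows only $\hat\sigma^x$ and $\hat\sigma^y$ on the right-hand side. The operators with $\alpha=y$ commute with $D$, so their matrix is proportional to $\hat\sigma^y$. The case $\alpha=x$ follows by a rotation about $z$.

The real constants in (\ref{mu}) are static properties of the hole. A uniform field $B$ perpendicular to the N\'eel vector splits the doublet by $\mu_{\bf k}B$. A uniform spiral twist with small wave vector ${\bf p}$ splits it by ${\bf\Lambda}_{\bf k}{\bf p}$. Thus ${\bf\Lambda}$ is the exact value of the dipole coupling of Shraiman and Siggia\cite{SS}.

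Equations (\ref{kQ}) and (\ref{mu}) give
\begin{equation}
\label{odd}
\mu_{\bf k+Q}=-\mu_{\bf k},\ \ \ {\bf\Lambda}_{\bf k+Q}=-{\bf\Lambda}_{\bf k},
\ \ \ {\bf V}_{\bf k+Q}={\bf V}_{\bf k}.
\end{equation}
On the face $k_x+k_y=\pi$ of the magnetic zone, the reflection $(k_x,k_y)\to(-k_y,-k_x)$ takes ${\bf k}$ to ${\bf k-Q}$. On the face, therefore, $Z_{\bf k+Q}=Z_{\bf k}$, $\mu=0$, ${\bf V}$ is tangential and ${\bf\Lambda}$ is normal. (The vanishing of $\mu$ is known\cite{Ram}.) At $(\pi/2,\pi/2)$ the reflection $k_x\leftrightarrow k_y$ gives ${\bf V}=0$ in addition. The point $(\pi,0)$ lies on two faces, so $\mu$, ${\bf V}$ and ${\bf\Lambda}$ all vanish there.

\section{Production of a hole and a soft spin wave. Ward identity}

We want the amplitude
$M=\langle{\bf k-q},\sigma';{\bf q}\alpha|C^{\dag}_{{\bf k}\sigma}|0\rangle$,
where the final state is an exact outgoing state. Consider
\begin{equation}
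(W_0,{\bf W})=\int dt\,e^{i\Omega t}\langle{\bf k-q},\sigma'|
T\,(S^{\alpha},{\bf J}^{\alpha})({\bf q},t)\,C^{\dag}_{{\bf k}\sigma}(0)|0\rangle .
\end{equation}
Differentiating the $T$-product and using (\ref{comm}) we get the exact identity
\begin{equation}
\label{Ward}
\Omega W_0-{\bf qW}={i\over2}\sqrt{Z_{\bf k-q}}\,\hat\sigma^{\alpha}_{\sigma'\sigma}.
\end{equation}
The right-hand side stays finite when $\Omega\sim cq\to0$. So it is balanced by the terms of order $1/q$ in $W$. There are two of them.

The first is the spin-wave pole. According to (\ref{vac}) we can write
\begin{equation}
\label{split}
(W_0,{\bf W})={{(\chi\Omega,\rho_s{\bf q})}\over{\chi\Omega^2-\rho_sq^2}}\,{\cal M}(\Omega,{\bf q})
+(W_0,{\bf W})_{irr}.
\end{equation}
The intermediate state with a hole and a spin wave contributes $Nf_{\bf q}(\chi\omega_{\bf q},\rho_s{\bf q})M/(\Omega-\omega_{\bf q})$. Comparing residues we find $M=f_{\bf q}{\cal M}(\omega_{\bf q},{\bf q})$.

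The second is the hole pole in the irreducible part. It comes from the intermediate state $|{\bf k}\sigma\rangle$, and by (\ref{Z}) and (\ref{mu}) it equals
\begin{equation}
\label{hp}
(W_0,{\bf W})_{irr}\approx{i\over2}\sqrt{Z_{\bf k}}\,\hat\sigma^{\alpha}_{\sigma'\sigma}
{{(\mu_{\bf k},{\bf\Lambda}_{\bf k})}\over{\Omega-{\bf Vq}}} .
\end{equation}

When (\ref{split}) is substituted into (\ref{Ward}) the spin-wave denominator cancels, and the first term gives just ${\cal M}$. With (\ref{hp}) we obtain
\begin{equation}
\label{M}
M={i\over2}f_{\bf q}\sqrt{Z_{\bf k}}\,\hat\sigma^{\alpha}_{\sigma'\sigma}\,[1-K+O(q)],
\ \ \ K={{\mu_{\bf k}\omega_{\bf q}-{\bf\Lambda}_{\bf k}{\bf q}}\over{\omega_{\bf q}-{\bf Vq}}} .
\end{equation}
The unity in the bracket describes instantaneous production, and $K$ describes emission by the hole. Note that $K$ depends only on the direction of ${\bf q}$. The vertex vanishes at $q\to0$, but the energy denominator vanishes at the same rate.

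It remains to show that nothing else contributes. All short-wavelength processes can be absorbed into the constants of a local Lagrangian for $\theta$ and a hole field $\psi$, whose spin is referred to the local N\'eel axis\cite{SS,Wiese,Leut}. These processes include the strings, the constraint and the hard vertex corrections. The first terms are
\begin{eqnarray}
\label{L}
{\cal L}&=&{\chi\over2}\dot\theta^2-{\rho_s\over2}(\nabla\theta)^2
+\psi^{\dag}\left[i\partial_t-\epsilon_{\bf k}+i{\bf V}\nabla
+{1\over2}\hat\sigma^{\alpha}(\mu\dot\theta^{\alpha}+{\bf\Lambda}\nabla\theta^{\alpha})\right]\psi+\dots,\\
C^{\dag}&=&\sqrt{Z_{\bf k}}\,\psi^{\dag}e^{i\theta^{\alpha}\hat\sigma^{\alpha}/2}+\dots\nonumber
\end{eqnarray}
Rotational invariance requires $d\ge1$ derivatives in each hole vertex. It requires $d\ge2$ in each pure spin-wave vertex, since there is no net magnetization. The omitted terms in $C^{\dag}$ have $d\ge1$.

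Take a diagram for ${\cal M}$ with $\ell$ loops. A loop gives $q^3$ and a spin-wave line gives $q^{-2}$. A hole line gives $q^{-1}$. This holds for all directions, because $\sum_i(cq_i-{\bf Vq}_i)\ge(c-V)\sum_iq_i$. The number of hole lines equals the number of hole vertices. The number of spin-wave lines equals $\ell$ plus the number of pure spin-wave vertices. So the diagram is of order $q^n$, with
\begin{equation}
\label{n}
n=\ell+\sum_{spin\ wave}(d-2)+\sum_{hole}(d-1)+\sum_{source}d .
\end{equation}
Every term here is nonnegative. Divergences at large momenta only renormalize the constants, which we have defined by their physical values.

The corresponding diagrams for $W$ and for $G_c$ are of order $q^{n-1}$. The only diagrams for ${\cal M}$ with $n=0$ are the two tree diagrams, and they reproduce (\ref{M}). All others are smaller by at least one power of $q$. Here and below, estimates of remainders are understood up to logarithms.

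\section{Green's functions near the pole. Exact relation between two Green's functions}

Put $E=\epsilon-\epsilon_{\bf k}$. By (\ref{n}), states with two or more spin waves contribute $O(E)$ to the spectral function. For one spin wave we sum $|M|^2$ over $\alpha$ and $\sigma'$ and get
\begin{equation}
Z_{\bf k}\int{{d^2q}\over{(2\pi)^2}}{{(1-K)^2}\over{4\chi cq}}\,\delta(E-cq+{\bf Vq}).
\end{equation}
The radial integral does not depend on $E$ for $E>0$. Thus
\begin{equation}
\label{A}
-{1\over\pi}\,Im\,G_c(\epsilon,{\bf k})=Z_{\bf k}\left[\delta(E)+s_{\bf k}\Theta(E)+O(E)\right],
\end{equation}
where $\Theta$ is the step function and
\begin{equation}
\label{sint}
s_{\bf k}={1\over{8\pi\rho_s}}\left\langle{{(1-K)^2}\over{1-{\bf wn}}}\right\rangle ,
\ \ \ K={{\mu-{\bf ln}}\over{1-{\bf wn}}} .
\end{equation}
Here ${\bf w}={\bf V}/c$, ${\bf l}={\bf\Lambda}/c$, and the brackets denote the average over the direction ${\bf n}$ of the spin wave.

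To calculate the average we start from $\langle(x-{\bf yn})^{-1}\rangle=(x^2-y^2)^{-1/2}$. Apply the operator $\mu\partial_x+{\bf l}\,\partial_{\bf y}$ zero, one and two times, and set $x=1$, ${\bf y}={\bf w}$. This gives
\begin{equation}
\label{av}
\left\langle{1\over{1-{\bf wn}}}\right\rangle=\kappa,\ \ \
\left\langle{K\over{1-{\bf wn}}}\right\rangle=\kappa\tilde\mu,\ \ \
\left\langle{{K^2}\over{1-{\bf wn}}}\right\rangle=\kappa\left(\tilde\mu^2+{1\over2}\tilde l^{\,2}\right),
\end{equation}
where
\begin{equation}
\kappa=(1-w^2)^{-1/2},\ \ \ \tilde\mu=\kappa^2(\mu-{\bf wl}),\ \ \
\tilde l^{\,2}=\kappa^4(l_{\parallel}-w\mu)^2+\kappa^2l_{\perp}^2 .
\end{equation}
The components of ${\bf l}$ are taken with respect to ${\bf V}$. Finally
\begin{equation}
\label{s}
s_{\bf k}={\kappa\over{8\pi\rho_s}}\left[(1-\tilde\mu)^2+{1\over2}\tilde l^{\,2}\right].
\end{equation}

Several consequences follow from the symmetries of Sec.~II. At the two special points of the face
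\begin{equation}
\label{sp}
s_{(\pi,0)}={1\over{8\pi\rho_s}}={{0.220}\over J},\ \ \ \ \
s_{(\pi/2,\pi/2)}={1\over{8\pi\rho_s}}\left(1+{{\Lambda^2}\over{2c^2}}\right).
\end{equation}
The first value is the same for all $t$, $t'$, $t''$ for which (b) holds at $(\pi,0)$. The second shows that the line shape at the band minimum measures the dipole coupling. For general ${\bf k}$, Eq.~(\ref{odd}) gives
\begin{equation}
\label{bound}
s_{\bf k}+s_{\bf k+Q}={\kappa\over{4\pi\rho_s}}\left(1+\tilde\mu^2+{1\over2}\tilde l^{\,2}\right)
\ge{1\over{4\pi\rho_s}},\ \ \ \
s_{\bf k+Q}-s_{\bf k}={{\kappa\tilde\mu}\over{2\pi\rho_s}} .
\end{equation}
So the step can never be absent from both the main band and its shadow, and on the face it is always present. The decoupling of Goldstone modes\cite{STV} makes the imaginary part of the self-energy vanish as $E^2$, but it does not remove the continuum.

Now we turn to $G_d$. Up to a sign, the sublattice operators of Ref.\cite{SSEE} are
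\begin{equation}
d^{\dag}_{{\bf k}\sigma}={1\over{2a}}\left(C^{\dag}_{{\bf k}\sigma}-\sigma C^{\dag}_{{\bf k+Q},\sigma}\right),
\ \ \ a^2={1\over2}+m ,
\end{equation}
and by $G_d$ we mean their exact Green's function. According to (\ref{kQ}), the amplitude of the pole is $(\sqrt{Z_{\bf k}}+\zeta\sqrt{Z_{\bf k+Q}})/2a$. Emission of a spin wave reverses $\sigma$, and $K$ changes sign under ${\bf k}\to{\bf k+Q}$. So for $d^{\dag}$ the factor $\sqrt{Z_{\bf k}}(1-K)$ in (\ref{M}) is replaced by
\begin{equation}
{1\over{2a}}\left[\sqrt{Z_{\bf k}}\,(1-K)-\zeta\sqrt{Z_{\bf k+Q}}\,(1+K)\right].
\end{equation}
This is the amplitude of the pole times $r-K$, where
\begin{equation}
\label{r}
r={{\sqrt{Z_{\bf k}}-\zeta\sqrt{Z_{\bf k+Q}}}\over{\sqrt{Z_{\bf k}}+\zeta\sqrt{Z_{\bf k+Q}}}} ,
\ \ \ \ Z_{\bf k}=a^2(1+r)^2Z^d_{\bf k},
\end{equation}
and $Z^d_{\bf k}$ is the residue of $G_d$, which we take to be nonzero. By (\ref{av}), the step in $G_d$ is given by (\ref{s}) with $1-\tilde\mu$ replaced by $r-\tilde\mu$.

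A unit step in the spectral function corresponds to a term $\ln(-E-i0)$ in the Green's function. Subtracting the two steps, we arrive at
\begin{equation}
\label{Dyex}
G_c=a^2(1+r)^2G_d+{{\kappa Z_{\bf k}}\over{8\pi\rho_s}}(1-r)(1+r-2\tilde\mu)\ln(-E-i0)+const+O(E).
\end{equation}
The constant is real. This is the exact form of the Dyson equation near the pole.

On the face of the magnetic zone a pole in $G_d$ requires $\zeta=1$, so $r=0$. Also $\tilde\mu=0$ there, and the couplings drop out:
\begin{equation}
G_c=\left({1\over2}+m\right)\left[G_d+{{\kappa Z^d_{\bf k}}\over{8\pi\rho_s}}\ln(-E-i0)\right]+const+O(E).
\end{equation}

\section{Self-consistent Born approximation and Hubbard model correction}

In this section $J=1$. The Dyson equation of Ref.\cite{SSEE} can be written as
\begin{eqnarray}
\label{Dy}
G_c(\epsilon,{\bf k})&=&(a+X)^2G_d(\epsilon,{\bf k})
+\sum_{\bf q}b_{\bf q}^2\,G_d(\epsilon-\omega_{\bf q},{\bf k-q}),\\
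X&=&\sum_{\bf q}b_{\bf q}\,g_{\bf k-q,q}\,G_d(\epsilon-\omega_{\bf q},{\bf k-q}),\nonumber
\end{eqnarray}
where $G_d$ is found in SCBA. With $\gamma_{\bf k}={1\over2}(\cos k_x+\cos k_y)$, the vertices at small $q$ are
\begin{equation}
b_{\bf q}\approx-\sqrt{2\over{N\omega_{\bf q}}},\ \ \
g_{\bf k-q,q}\approx4t\sqrt{2\over{N\omega_{\bf q}}}
\left({1\over2}\gamma_{\bf k}\omega_{\bf q}-{\bf q}\nabla\gamma_{\bf k}\right).
\end{equation}
At the pole $X$ is real and changes sign under ${\bf k}\to{\bf k+Q}$. The residue is $(a+X)^2Z^d_{\bf k}$, so $X=ar$.

The SCBA self-energy is $\sum g^2G_d$. Therefore the discontinuity of (\ref{Dy}) across the cut with one spin wave contains the perfect square $[b+(a+X)gG_d(\epsilon,{\bf k})]^2$. Dividing by the residue, we recover (\ref{sint}) with the linear spin-wave values $\rho_s=1/4$, $c=\sqrt2$, with the couplings
\begin{equation}
\label{Born}
\mu=2tZ^d_{\bf k}\gamma_{\bf k},\ \ \ {\bf\Lambda}=4tZ^d_{\bf k}\nabla\gamma_{\bf k},
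\end{equation}
and with the replacement
\begin{equation}
\label{bad}
1-K\ \to\ {1\over{a(1+r)}}-K .
\end{equation}

Thus Eq.~(\ref{Dy}) violates the Ward identity. The error cannot be absorbed into $\mu$ and ${\bf\Lambda}$, because $K$ is odd under ${\bf k}\to{\bf k+Q}$. The even part of (\ref{bad}) is $1/[a(1-r^2)]$, while the exact value is unity.

On the face the error is small. At $(\pi,0)$, Eq.~(\ref{Dy}) gives $s=1/(2\pi a^2)=0.20$ in place of $0.22$. But the error grows without limit as the shadow residue decreases. In Eq.~(\ref{Dy}) the threshold continuum survives when the shadow pole disappears, whereas by (\ref{A}) it is proportional to the residue.

The reason is that (\ref{Dy}) dresses the vertex for producing a hole, $a\to a+X$, but leaves $b$ bare. The two vertices are related by a spin rotation and must be dressed together. The correct soft limit of the second one is
\begin{equation}
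b_{\bf q}\to-{{a+X}\over{\sqrt{4\chi N\omega_{\bf q}}}} .
\end{equation}

The Hubbard model correction of Ref.\cite{SSEE} multiplies $a$ and $b$ by the same factor $1+(J/t)\gamma_{\bf k}$, so it cancels in $s_{\bf k}$. We now see that this cancellation holds at any $U$. The only property of the hole operator used in Sec.~III is its transformation law (\ref{comm}). Any change of this operator which keeps it a doublet affects $Z_{\bf k}$ but not the ratio $s_{\bf k}$. The repulsion $U$ enters (\ref{s}) only through $\rho_s$, $c$, ${\bf V}$, $\mu$ and ${\bf\Lambda}$.

\section{Hole in a finite cluster}

Consider a periodic $L\times L$ cluster and an allowed momentum at which ${\bf V}=0$, for example $(\pi/2,\pi/2)$ or $(\pi,0)$. We calculate $G_L(\tau)=\langle0|C_{{\bf k}\sigma}e^{-\tau H}C^{\dag}_{{\bf k}\sigma}|0\rangle$ for $\tau\sim L/c$ and large $L$.

This time is short compared with the time $\chi L^2$ in which the N\'eel vector of the cluster turns. The correlator is rotationally invariant, so the mode ${\bf q}=0$ enters only through the small difference $\theta(\tau)-\theta(0)$. Hence we can expand in $\theta$. By (\ref{n}) it is enough to keep one loop, and the recoil of the hole can be neglected.

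According to (\ref{L}), the spinor of the hole is multiplied by an ordered exponential with the first-order exponent $\hat\sigma^{\alpha}Y^{\alpha}/2$, where
\begin{equation}
Y^{\alpha}=-i(1-\mu)[\theta^{\alpha}(\tau)-\theta^{\alpha}(0)]
+\int_0^{\tau}d\tau'\,{\bf\Lambda}\nabla\theta^{\alpha}(\tau').
\end{equation}
In second order both the ordering and the two-spin-wave vertex give terms proportional to $\hat\sigma^z$, which vanish in the average over $\sigma$. So the correction to $\ln G_L$ is ${1\over8}\sum_{\alpha}\langle(Y^{\alpha})^2\rangle$.

The propagator of $\theta$ is $e^{-\omega_{\bf q}|\tau|}/(2\chi\omega_{\bf q})$, and the cross term in $Y^2$ is odd in ${\bf q}$. The correction therefore equals
\begin{equation}
\label{corr}
-{{(1-\mu)^2}\over{4\chi N}}\sum_{\bf q}{{1-e^{-\omega_{\bf q}\tau}}\over{\omega_{\bf q}}}
+{1\over{4\chi N}}\sum_{{\bf q}\ne0}({\bf ln})^2
\left(\tau-{{1-e^{-\omega_{\bf q}\tau}}\over{\omega_{\bf q}}}\right).
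\end{equation}
In the first sum the term ${\bf q}=0$ is understood as its limit $\tau$.

By the square symmetry we can replace $({\bf ln})^2$ by $l^2/2$. The last bracket vanishes at ${\bf q}=0$, so this point can be added to the second sum. The term $\tau$ in the bracket then gives an energy shift independent of $L$, which is already included in $\epsilon_{\bf k}$. The remaining terms combine into the factor (\ref{s}):
\begin{equation}
\label{lnG}
\ln G_L=const-\epsilon_{\bf k}\tau
-{{2\pi c^2s_{\bf k}}\over N}\sum_{\bf q}{{1-e^{-\omega_{\bf q}\tau}}\over{\omega_{\bf q}}} .
\end{equation}
The Fourier transform of $e^{-cq\tau}/q$ is $(R^2+c^2\tau^2)^{-1/2}/2\pi$. Poisson summation over ${\bf R}=L(n_x,n_y)$ gives
\begin{equation}
\label{GL}
\ln G_L=\ln Z_{\bf k}-\epsilon_{\bf k}\tau+{{s_{\bf k}}\over\tau}
+cs_{\bf k}\sum_{{\bf R}\ne0}\left({1\over{\sqrt{R^2+c^2\tau^2}}}-{1\over R}\right)+O(L^{-2}).
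\end{equation}
The constant is fixed by the limit $L\to\infty$, where (\ref{GL}) agrees with the Laplace transform of (\ref{A}).

For $L/c\ll\tau\ll\chi L^2$ the exponentials with ${\bf q}\ne0$ in (\ref{lnG}) disappear. The term ${\bf q}=0$ is linear in $\tau$, and for the rest we use the standard lattice sum\cite{HN}
\begin{equation}
{1\over N}\sum_{{\bf q}\ne0}{1\over q}-\int{{d^2q}\over{(2\pi)^2}}{1\over q}=-{{\nu}\over{2\pi L}},
\ \ \ \nu=3.900265 .
\end{equation}
The cluster has only one level with spin $1/2$ and momentum ${\bf k}$ below the spin-wave excitations\cite{Sorella,Rotor}. We can therefore read off its residue and energy:
\begin{equation}
\label{FS}
Z_{\bf k}(L)=Z_{\bf k}\left[1+{{\nu cs_{\bf k}}\over L}+O(L^{-2})\right],\ \ \ \
\epsilon_{\bf k}(L)=\epsilon_{\bf k}+{{2\pi c^2s_{\bf k}}\over{L^2}}+O(L^{-3}).
\end{equation}
So the height of the continuum can be found from the lowest one-hole energies alone, without analytic continuation. At $(\pi,0)$ the relative correction to the residue is $1.42/L$ and the energy shift is $3.8J/L^2$. At $(\pi/2,\pi/2)$ both numbers are multiplied by $1+\Lambda^2/2c^2$.

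\section{Comparison with exact results, simulations and experiment}

The amplitude (\ref{M}) can be checked without the Ward identity for a particle in a staggered exchange field $\Delta$. Let the bare dispersion satisfy $\xi_{\bf k+Q}=-\xi_{\bf k}$. In the basis $({\bf k},{\bf k+Q})$ the band $\epsilon=\sqrt{\xi^2+\Delta^2}$ has the eigenvectors $(\cos\beta,\sigma\sin\beta)$, with $\cos2\beta=\xi/\epsilon$. Direct evaluation of (\ref{mu}) gives $\mu=\xi/\epsilon$ and ${\bf\Lambda}=\nabla\xi$. Also $Z=\cos^2\beta$ and ${\bf V}=\mu\nabla\xi$.

A spin wave tilts the field by an angle $\theta$ about $y$. First-order perturbation theory in the laboratory frame, with both bands in the intermediate state, gives
\begin{equation}
M=\Delta\theta\,{{\Delta\cos\beta'-(\epsilon'+\omega+\xi)\sin\beta'}\over{(\epsilon'+\omega)^2-\epsilon^2}}
\approx-{\theta\over2}\cos\beta\left(1-{\xi\over\epsilon}\right){{\omega+{\bf q}\nabla\xi}\over{\omega-{\bf Vq}}} .
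\end{equation}
Primes refer to ${\bf k-q}$, and we used $\Delta\cos\beta=(\epsilon+\xi)\sin\beta$. This coincides with (\ref{M}) for $\alpha=y$, $\sigma=\uparrow$ and $f_{\bf q}=\theta$.

A test at strong coupling is provided by the point $J=2t$, $t'=t''=0$. There the operator $c_{{\bf k}=0}$ turns any eigenstate of the Heisenberg model into a one-hole eigenstate, with a fixed energy shift\cite{Sorella}. The Zeeman splitting is then that of a free spin, so $\mu_0=1$ and $\mu_{\bf Q}=-1$. Since ${\bf V}={\bf\Lambda}=0$ at these points, Eq.~(\ref{s}) predicts
\begin{equation}
s_0=0,\ \ \ s_{\bf Q}={1\over{2\pi\rho_s}} .
\end{equation}
The exact solution\cite{Sorella} confirms this in three ways.

First, the spectrum at ${\bf k}=0$ is a single pole, whose weight and position do not depend on $L$.

Second, the lowest state at ${\bf Q}$ is built on the lowest triplet of the Heisenberg model and lies higher by $1/(\chi L^2)$. This equals $2\pi c^2s_{\bf Q}/L^2$.

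Third, the residue of this state is set by the squared matrix element of the staggered magnetization between the singlet and the triplet. To order $1/L$ this is the squared order parameter of the cluster, $m^2[1+\nu c/(2\pi\rho_sL)]$\cite{HN}. The bracket equals $1+\nu cs_{\bf Q}/L$.

Thus both formulas (\ref{FS}) are reproduced with the exact coefficients.

For ${\bf\Lambda}=0$ the energy shift in (\ref{FS}) is $(1-\mu)^2/(4\chi L^2)$, which is the spin-$1/2$ rotor level of Ref.\cite{Rotor}. In that work the size dependence of the hole energy itself was left to a future matching calculation. Equation (\ref{FS}) supplies it: there is an additional term $\Lambda^2/(8\rho_sL^2)$, of the same order as the rotor energy.

Brunner, Assaad, and Muramatsu\cite{Brunner} found by quantum Monte Carlo that the residue is linear in $1/L$, and that its size dependence at $(\pi/2,\pi/2)$ is systematically stronger than at $(\pi,0)$. Both observations agree with (\ref{sp}) and (\ref{FS}). We have not fitted their data, so the numerical slopes remain predictions. Note also that, by (\ref{GL}), a single-exponential fit at $1/J\ll\tau\ll L/c$ overestimates the residue by the factor $1+2s_{\bf k}/\tau$.

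For Sr$_2$CuO$_2$Cl$_2$ we need a value of $\Lambda$. The SCBA estimate (\ref{Born}), with $t=3.1J$ and $Z^d=0.38$ from Ref.\cite{SSEE}, gives $\Lambda\approx3.3J$ at the band minimum. Then $s\approx0.66/J$, three times the value which a rotating-frame theory without emission would give for the same stiffness. If the step persists up to $E=J/2$, this interval holds a third of the weight of the pole. The continuum is one-sided and leaves the pole sharp. So it does not explain the observed width of $0.3$~eV\cite{Wells}, which is usually attributed to phonons\cite{Phon} and which hides the threshold in this material. The direct tests are simulations of the $t-J$ and Hubbard models.

\section{Conclusions}

We have derived a low-energy theorem for hole photoproduction in a N\'eel insulator. Near a stable quasiparticle the spectrum is a pole plus a step. Their ratio is determined by the stiffness and velocity of spin waves, together with the velocity, magnetic moment and spin current of the hole. At $(\pi,0)$ it is determined by the stiffness alone. The theorem gives the exact relation between the Green's functions with given spin and given pseudospin near the pole. It shows that the approximate Dyson equation is accurate in its instantaneous term on the face of the magnetic zone, and fails where the shadow band is weak. It also fixes the approach of cluster results to the thermodynamic limit.

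The theorem does not give the values of $\epsilon_{\bf k}$, $Z_{\bf k}$, $\mu_{\bf k}$ and ${\bf\Lambda}_{\bf k}$, or the spectrum at energies of order $J$ above the pole. Its range shrinks as the hole velocity approaches $c$, and it does not apply where the hole can decay.

\end{document}
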